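\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lh}{\mathscr{L}_{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the magnetic WKB construction on surfaces}
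\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Guedes Bonthonneau, Nguyen Duc, Raymond and V\~u Ng\d{o}c: near a positive non-degenerate minimum of a smooth magnetic field on a surface, the magnetic Laplacian has WKB quasimodes to all orders. In coordinates supplied by the Morse lemma, the phase is a complex change of gauge. One substitution then turns the whole system of transport equations into a single triangular equation, which is solved monomial by monomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Magnetic Laplacian on a surface}
Consider an oriented Riemannian surface $(M,g)$ and a smooth real $1$-form $A$ on $M$. The magnetic field $B$ is defined by $\dd A=B\,\dd\mathcal V_g$, and the magnetic Laplacian is
\[
\Lh=(-ih\,\dd-A)^*(-ih\,\dd-A)\,,\qquad h>0\,.
\]
Our constructions are local. We only need $\Lh$ as a differential operator, symmetric on smooth functions with compact support in the interior of $M$.

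Each interior point has smooth, positively oriented \emph{isothermal} coordinates $q=(q_1,q_2)$, in which $g=e^{2\eta}(\dd q_1^2+\dd q_2^2)$ with $\eta$ smooth and real \cite[Chapter 5]{Taylor}. We identify a chart with its image. If $A=A_1\dd q_1+A_2\dd q_2$, then
\begin{equation}\label{eq.L}
\Lh=-e^{-2\eta}(\nabla_1^2+\nabla_2^2)\,,\qquad \nabla_k=h\partial_{q_k}-iA_k\,,\qquad [\nabla_1,\nabla_2]=-ihe^{2\eta}B\,.
\end{equation}

\subsection{Context and motivation}
When $B$ has a unique minimum $b_0$, positive and non-degenerate, the lowest eigenvalues of $\Lh$ were computed by Helffer and Kordyukov \cite{HK11}. Raymond and V\~u Ng\d{o}c obtained them in the plane from a Birkhoff normal form \cite{RVN15}. WKB quasimodes, classical for electric wells \cite[Chapter 3]{DS99}, were first found for purely magnetic operators in multi-scale situations \cite{BHR16}. For a well in the Euclidean plane they were constructed by Bonthonneau and Raymond \cite{BR}, assuming analyticity. Guedes Bonthonneau, Nguyen Duc, Raymond and V\~u Ng\d{o}c \cite{GNRV} then treated smooth fields on any surface. The method has since been adapted to complex fields \cite{KNR}. Related constructions exist for analytic Toeplitz operators \cite{Del} and, by microlocal methods, for tunneling between magnetic wells \cite{FGMR}.

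The proofs in \cite{BR,GNRV} start from a Poisson equation, which gives the phase up to a series in one complex variable. They then use a solvability criterion for singular differential equations, in each of two variables in turn. The first transport equation fixes the rest of the phase, and each amplitude is fixed only by the compatibility condition of the following equation.

Our purpose is to prove the main theorem of \cite{GNRV} without these steps. We use no Poisson equation, no singular differential equation and no compatibility condition. Two antiderivatives bring the operator to a convenient form, and one recursion yields all the amplitudes and all the coefficients of the eigenvalue.

Three ingredients come from \cite{BR}: the choice of a factor in the eikonal equation, the complex curve on which $B=b_0$, and the integrating factor $e^{-\psi}$ below (called $J$ there). What we add is the description of the phase as a Landau gauge in Morse coordinates, and the triangular form of the full transport problem in Proposition \ref{prop.rec}. The devices behind that proposition are classical. They are weighted filtrations, as in Birkhoff normal forms \cite{RVN15}, a shearing substitution, as in the asymptotic theory of differential equations \cite{Wasow}, and the Rayleigh--Schr\"odinger rule that resonant terms correct the eigenvalue. We do not address convergence in the analytic case \cite{BR}, nor the separate results of \cite{GNRV} on radial fields.

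\section{Statements}

\subsection{WKB quasimodes}
We write $\NN=\{0,1,\dots\}$. A smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{assumption}\label{ass}
The field $B$ has a local minimum $b_0>0$ at an interior point $p^*$ of $M$, and its Hessian at $p^*$ is positive definite. We denote by $H$ half of this Hessian, viewed through $g$ as an endomorphism of $T_{p^*}M$.
\end{assumption}

\begin{theorem}\label{thm}
Under Assumption \ref{ass}, there is an isothermal chart $\Omega$ centered at $p^*$, with $\eta(0)=0$, in which
\begin{equation}\label{eq.B}
B=b_0+\alpha q_1^2+\gamma q_2^2+\OO(|q|^3)\,,\qquad 0<\alpha\leq\gamma\,,
\end{equation}
and there is $P\in\mathscr C^\infty(\Omega,\CC)$ with
\begin{equation}\label{eq.ReP}
\Re P=\frac{b_0}{2}\,\frac{\sqrt\alpha\,q_1^2+\sqrt\gamma\,q_2^2}{\sqrt\alpha+\sqrt\gamma}+\OO(|q|^3)\,,
\end{equation}
having the following property. For each $\ell\in\NN$, one can find
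\begin{enumerate}[\rm (i)]
\item functions $U_{\ell,j}\in\mathscr C^\infty(\Omega,\CC)$, $j\in\NN$, with $U_{\ell,0}=(q_1+iq_2)^\ell+\OO(|q|^{\ell+1})$,
\item real numbers $\mu_{\ell,j}$, $j\in\NN$, with
\[
\mu_{\ell,0}=b_0\,,\qquad \mu_{\ell,1}=2\ell\,\frac{\sqrt{\det H}}{b_0}+\frac{(\operatorname{Tr}H^{1/2})^2}{2b_0}\,,
\]
\item functions $F^J_{\ell,j}\in\mathscr C^\infty(\Omega,\CC)$, $0\leq j\leq J+1$, flat at $p^*$ and independent of $J$ for $J\geq j$,
\end{enumerate}
such that, for every $J\in\NN$ and locally uniformly on $\Omega$,
\begin{equation}\label{eq.main}
e^{P/h}\Big(\Lh-h\sum_{j=0}^J\mu_{\ell,j}h^j\Big)\Big(e^{-P/h}\sum_{j=0}^JU_{\ell,j}h^j\Big)=\sum_{j=0}^{J+1}h^jF^J_{\ell,j}+\OO(h^{J+2})\,.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
This is \cite[Theorem 2.2]{GNRV}, with the following precisions.
\begin{enumerate}[\rm (a)]
\item There, \eqref{eq.ReP} carries a factor $e^{2\eta(0)}$. It equals $1$ in our chart and reappears if the chart is dilated.
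\item We record that $P$ does not depend on $\ell$, and we give the leading term of $U_{\ell,0}$. Some such normalization is needed to exclude the zero solution.
\item The flat functions carry no index $J$ in the statement of \cite{GNRV}, but they are chosen after $J$ in the proof given there. Appendix \ref{app} shows that the last one, $F^J_{\ell,J+1}$, must be allowed to differ from $F^{J+1}_{\ell,J+1}$.
\end{enumerate}
\end{remark}

After shrinking $\Omega$, we have $\Re P\geq c|q|^2$ with $c>0$. Fix $\chi\in\mathscr C_0^\infty(\Omega)$ equal to $1$ near $p^*$, and let
\[
\lambda^J_{h,\ell}=h\sum_{j=0}^J\mu_{\ell,j}h^j\,,\qquad \Upsilon^J_{h,\ell}=\chi e^{-P/h}\sum_{j=0}^JU_{\ell,j}h^j\,.
\]

\begin{corollary}\label{cor}
Given $\ell,J\in\NN$ and $\varepsilon\in[0,1)$, there is $C>0$ such that, for small $h$,
\[
\big\|e^{\varepsilon\Re P/h}(\Lh-\lambda^J_{h,\ell})\Upsilon^J_{h,\ell}\big\|_{L^2}\leq Ch^{J+2}\,,\qquad \|\Upsilon^J_{h,\ell}\|_{L^2}\geq C^{-1}h^{(\ell+1)/2}\,.
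\]
\end{corollary}

\subsection{Organization of the article}
Sections \ref{sec.coord} and \ref{sec.wkb} solve the problem in formal series. Section \ref{sec.concl} returns to smooth functions, proves the corollary and checks that the $\mu_{\ell,j}$ are real. Appendix \ref{app} only serves Remark \ref{rem}(c).

Besides isothermal coordinates, we quote two textbook results. By the Morse lemma \cite[Lemma 2.2]{Milnor}, a smooth function $f$ with a non-degenerate minimum at $0\in\RR^2$ is equal near $0$ to $f(0)+\xi_1^2+\xi_2^2$, for some smooth local coordinates $(\xi_1,\xi_2)$. By Borel's lemma \cite[Section 1.2]{Hormander}, every formal series is the Taylor series of a smooth function.

\section{Proof of Theorem \ref{thm} and of its corollary}

\subsection{The magnetic Laplacian in complex coordinates}\label{sec.coord}
Take a positively oriented isothermal chart centered at $p^*$. A dilation and a rotation ensure $\eta(0)=0$ and \eqref{eq.B}, so that $H=\operatorname{diag}(\alpha,\gamma)$. Set
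\[
z=q_1+iq_2\,,\qquad \partial=\tfrac12(\partial_{q_1}-i\partial_{q_2})\,,\qquad \db=\tfrac12(\partial_{q_1}+i\partial_{q_2})\,,\qquad \Delta_g=4e^{-2\eta}\partial\db\,.
\]
By \eqref{eq.L}, $\Lh=hB-e^{-2\eta}(\nabla_1-i\nabla_2)(\nabla_1+i\nabla_2)$. Hence, for any smooth $P$, the operator $\Lh^P=e^{P/h}\Lh e^{-P/h}$ is given by
\begin{equation}\label{eq.LP}
\Lh^P=hB-4e^{-2\eta}(h\partial-v)(h\db-r)\,,\qquad\text{where}\quad \dd P+iA=v\,\dd z+r\,\dd\bar z\,.
\end{equation}

The Morse lemma gives $B=b_0+\xi_1^2+\xi_2^2$. By \eqref{eq.B}, the differential of $\xi$ at $0$ is $\operatorname{diag}(\sqrt\alpha,\sqrt\gamma)$ followed by an orthogonal map, which we may take to be the identity. With $\zeta=\xi_1+i\xi_2$ and $y=\bar\zeta$, we get
\begin{equation}\label{eq.morse}
B=b_0+\zeta y\,,\qquad \zeta=\sqrt\alpha\,q_1+i\sqrt\gamma\,q_2+\OO(|q|^2)\,.
\end{equation}
Let $s=\sqrt\alpha+\sqrt\gamma$. The linear part of $\zeta$ gives
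\begin{equation}\label{eq.lin}
\partial\zeta(0)=\db y(0)=\frac s2\,,\qquad s\zeta=2\sqrt{\alpha\gamma}\,z+(\sqrt\alpha-\sqrt\gamma)\,y+\OO(|q|^2)\,.
\end{equation}

\subsection{WKB construction}\label{sec.wkb}
In this subsection, functions are replaced by their Taylor series at $0$, and \eqref{eq.LP} defines $\Lh^P$ for a formal series $P$. Since $\db z=0$ and $\db y(0)\neq0$, the linear parts of $z$ and $y$ are independent. Thus $\CC[[q_1,q_2]]=\CC[[z,y]]$ and, by the chain rule,
\[
\db=(\db y)\,\partial_y\,,
\]
where $\partial_y$ is taken at fixed $z$. We denote by $\int_0^y\cdot\;\dd y$ the termwise antiderivative in $y$ that vanishes at $y=0$.

\begin{notation}
The \emph{weight} of the monomial $z^my^nh^j$ is $m+2n+5j$. We let $\W_k\subset\CC[[z,y,h]]$ be the set of series whose monomials all have weight at least $k$.
\end{notation}

These weights are chosen for two reasons. First, $y$ is negligible with respect to $z$. Second, a differential operator of order two with coefficients in $\CC[[z,y]]$ lowers weights by at most $4$, which is less than the weight of $h$.

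\subsubsection{The phase}
We choose $P$ so that $\dd P+iA$ has no $\dd y$ component and vanishes at $y=0$. This is the Landau gauge for the coordinates $(z,y)$.

\begin{lemma}\label{lem.phase}
There is $P\in\CC[[z,y]]$ satisfying \eqref{eq.ReP} and such that
\[
\Lh^P=h(B+X)-h^2\Delta_g\,,\qquad X=\kappa\,y\partial_y\,,
\]
where $\kappa\in\CC[[z,y]]$ and $\kappa(0)=2b_0$.
\end{lemma}

\begin{proof}
Let
\[
v=\int_0^y\frac{e^{2\eta}B}{2\,\db y}\,\dd y\ \in\ \frac{b_0}{s}\,y\,(1+\W_1)\,.
\]
Then $\dd(v\,\dd z)=2i\,\db v\;\dd q_1\wedge\dd q_2=i\,\dd A$. The formal $1$-form $v\,\dd z-iA$ is closed, so it equals $\dd P$ for some $P$ with $P(0)=0$. Now \eqref{eq.LP} holds with $r=0$, which is the stated formula with $X=4e^{-2\eta}v\,(\db y)\,\partial_y$. By \eqref{eq.lin}, $\kappa(0)=2b_0$. Finally, as $A$ is real,
\[
\dd\Re P=\Re(v\,\dd z)=\frac{b_0}{s}\big(\sqrt\alpha\,q_1\,\dd q_1+\sqrt\gamma\,q_2\,\dd q_2\big)+\OO(|q|^2)\,,
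\]
and \eqref{eq.ReP} follows.
\end{proof}

\subsubsection{Removing the variation of the field}
A second antiderivative replaces $B$ by $b_0$.

\begin{lemma}\label{lem.K}
Let $\psi=\int_0^y(\zeta/\kappa)\,\dd y$ and $K=-e^{\psi}\Delta_ge^{-\psi}$. Then
\begin{equation}\label{eq.normal}
e^{\psi}\Lh^Pe^{-\psi}=hb_0+h(X+hK)\,,
\end{equation}
and, for all $m\in\NN$,
\begin{equation}\label{eq.K}
Kz^m\in\nu_mz^m+\W_{m+1}\,,\qquad \nu_m=2m\frac{\sqrt{\alpha\gamma}}{b_0}+\frac{s^2}{2b_0}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.morse}, $X\psi=\zeta y=B-b_0$, which gives \eqref{eq.normal}. Let $\beta=\db\psi=(\db y)\zeta/\kappa$. Since $\db z^m=0$,
\[
Kz^m=4e^{-2\eta}e^{\psi}\,\partial\big(\beta e^{-\psi}z^m\big)=4e^{-2\eta}\big(m\beta z^{m-1}+(\partial\beta-\beta\,\partial\psi)z^m\big)\,.
\]
We have $4\beta=s\zeta/b_0+\OO(|q|^2)$. Thus \eqref{eq.lin} yields $4\beta\in 2\sqrt{\alpha\gamma}\,z/b_0+\W_2$ and $4\,\partial\beta(0)=s^2/(2b_0)$, whence \eqref{eq.K}.
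\end{proof}

\subsubsection{Solving all the transport equations}
It remains to find an eigenvector of $X+hK$. The obstacle is that $X$ kills every series in $z$ alone. We therefore give an extra factor $h$ to the part of the unknown that contains $y$. Then $X$ acts on that part at the same order in $h$ as $K$ acts on the rest.

\begin{proposition}\label{prop.rec}
For each $\ell\in\NN$, there are $u\in\CC[[z,y,h]]$ and $\delta\in h\CC[[h]]$ such that
\[
(X+hK)u=h(\nu_\ell+\delta)u\,,\qquad u|_{h=0}\in z^\ell+z^{\ell+1}\CC[[z]]\,.
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ act termwise on series by fixing the monomials that do not contain $y$ and multiplying the others by $h$. Then $X\Sigma=hX$. So $u=\Sigma w$ answers the question if $w\in z^\ell+\W_{\ell+1}$ and
\[
R(w,\delta):=Xw+(K-\nu_\ell-\delta)\Sigma w=0\,.
\]

The linear map $R(\cdot,\delta)$ is triangular. Precisely, for any $\delta\in h\CC[[h]]$ and any monomial $e=z^my^nh^j$ of weight $k$,
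\begin{equation}\label{eq.diag}
R(e,\delta)\in d_e\,e+\W_{k+1}\,,\qquad
d_e=\begin{cases}\nu_m-\nu_\ell&\text{if }n=0\,,\\ 2nb_0&\text{if }n\geq1\,.\end{cases}
\end{equation}
Indeed, if $n=0$, then $Xe=0$ and $\Sigma e=e$, and we use \eqref{eq.K}. If $n\geq1$, then $Xe=n\kappa e$, while $\Sigma e=he$ has weight $k+5$ and $K$ lowers weights by at most $4$. Observe that $d_e=0$ only for $e=z^\ell h^j$.

Start from $(w,\delta)=(z^\ell,0)$, for which $R\in\W_{\ell+1}$. Suppose that $w\in z^\ell+\W_{\ell+1}$, $\delta\in h\CC[[h]]$ and $R(w,\delta)\in\W_k$ for some $k>\ell$. We remove in turn each of the finitely many terms $c\,e$ of weight $k$ in $R(w,\delta)$.
\begin{enumerate}[\rm (a)]
\item If $d_e\neq0$, subtract $(c/d_e)\,e$ from $w$.
\item If $e=z^\ell h^j$, add $ch^j$ to $\delta$. Here $j\geq1$, because $k>\ell$.
\end{enumerate}
Either move changes $R$ by an element of $-c\,e+\W_{k+1}$. For (a) this is \eqref{eq.diag}, and for (b) it follows from $\Sigma w\in z^\ell+\W_{\ell+1}$. Both moves preserve the conditions on $w$ and $\delta$, and we end with $R\in\W_{k+1}$.

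The corrections made at step $k$ have weight at least $k-\ell$, so every coefficient of $w$ and $\delta$ is eventually constant. Each coefficient of $R$ involves only finitely many of them. The limit therefore satisfies $R(w,\delta)=0$.
\end{proof}

\subsection{Conclusion}\label{sec.concl}
We fix $\ell$ and drop it from the indices of $U$, $\mu$, $F$, $\lambda$ and $\Upsilon$.

\subsubsection{From series to smooth functions}\label{sec.borel}
Define series $U_j$ and complex numbers $\mu_j$ by
\[
\sum_{j\geq0}U_jh^j=e^{-\psi}u\,,\qquad \sum_{j\geq0}\mu_jh^j=b_0+h(\nu_\ell+\delta)\,.
\]
Then $U_0=z^\ell+\OO(|q|^{\ell+1})$, $\mu_0=b_0$, and $\mu_1=\nu_\ell$ has the required value. By \eqref{eq.normal} and Proposition \ref{prop.rec},
\begin{equation}\label{eq.formal}
\Big(\Lh^P-h\sum_{j\geq0}\mu_jh^j\Big)\sum_{j\geq0}U_jh^j=0\qquad\text{in }\CC[[z,y,h]]\,.
\end{equation}

Borel's lemma provides smooth functions, again called $P$ and $U_j$, with these Taylor series. With these functions, the coefficient of $h^j$ on the left of \eqref{eq.formal} is a smooth function $F_j$ whose Taylor series is zero. The coefficient of $h^0$ in $\Lh^P$ is the function $E=-4e^{-2\eta}vr$, which is flat because $r$ is. The left side of \eqref{eq.main} is a polynomial in $h$ with smooth coefficients, and the first $J+2$ of them are
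\begin{equation}\label{eq.F}
F^J_j=F_j\quad(j\leq J)\,,\qquad F^J_{J+1}=F_{J+1}-E\,U_{J+1}\,.
\end{equation}
This proves Theorem \ref{thm}, except for the reality of the $\mu_j$. We deduce it from Corollary \ref{cor}, whose proof does not use it.

\subsubsection{Proof of Corollary \ref{cor}}
Since $\chi U_j$ has the same Taylor series as $U_j$, an identity of the form \eqref{eq.main} also holds for the $\chi U_j$. Hence
\[
\big|e^{\varepsilon\Re P/h}(\Lh-\lambda^J_h)\Upsilon^J_h\big|\leq Ce^{-(1-\varepsilon)c|q|^2/h}\big(|q|^{2J+4}+h^{J+2}\big)\leq C'h^{J+2}
\]
on the support of $\chi$, which gives the upper bound.

For the lower bound, Taylor's formula gives, uniformly for $|t|\leq1$,
\[
\sum_{j=0}^Jh^jU_j(\sqrt h\,t)=\sum_{k=0}^\ell h^{k/2}p_k(t)+\OO(h^{(\ell+1)/2})\,,
\]
with polynomials $p_k$. The term of top degree in $p_\ell$ is $(t_1+it_2)^\ell$, so the $p_k$ are not all zero. The norm of this sum in $L^2(\{|t|\leq1\})$ is thus at least a positive constant times $h^{\ell/2}$. For $|q|\leq\sqrt h$ and $h$ small, $\chi=1$ and $\Re P/h$ is bounded. The change of variable $q=\sqrt h\,t$ then gives the lower bound.\qed

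\subsubsection{The coefficients $\mu_j$ are real}
By symmetry, $\langle\Lh\Upsilon^J_h,\Upsilon^J_h\rangle$ is real. Corollary \ref{cor} therefore yields
\[
|\Im\lambda^J_h|\leq\frac{\|(\Lh-\lambda^J_h)\Upsilon^J_h\|_{L^2}}{\|\Upsilon^J_h\|_{L^2}}=\OO\big(h^{J+2-(\ell+1)/2}\big)\,.
\]
For $J=j+\ell$, the polynomial $\Im\lambda^J_h$ is thus $o(h^{j+1})$, and $\Im\mu_j=0$. The proof of Theorem \ref{thm} is complete.\qed

\appendix
\section{About the last flat coefficient}\label{app}
In the Euclidean plane, let $G$ be a smooth function with the divergent Taylor series $\widehat G=\sum_{n\geq3}n!\,z^n$, and set
\[
\Psi=\frac{|z|^2}{4}+\frac{|z|^4}{16}+\Re G\,,\qquad A=-\partial_{q_2}\Psi\,\dd q_1+\partial_{q_1}\Psi\,\dd q_2\,.
\]
The field $B=\Delta\Psi$ differs from $1+|z|^2$ by a function flat at $0$, so Assumption \ref{ass} holds.

\begin{proposition}
For this potential, suppose that \eqref{eq.ReP} and \eqref{eq.main} hold with $\mu_0=1$, $\mu_1\neq0$ and flat functions $F^J_j$ that are all independent of $J$. Then every $U_j$ is flat at $0$.
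\end{proposition}

\begin{proof}
Otherwise, let $U_n$ be the first amplitude that is not flat. In \eqref{eq.LP} we have $v=\partial(P+\Psi)$ and $r=\db(P-\Psi)$. By \eqref{eq.ReP}, $v(0)+\overline{r(0)}=0$ and $\Re\db v(0)=1/2$.

We first argue on Taylor series, which form a unique factorization domain. The order $h^n$ of \eqref{eq.main} gives $vrU_n=0$, so $r=0$. Thus $v(0)=0$, the series $v$ is prime, and the series of $P-\Psi$ is some $f\in\CC[[z]]$. It follows that
\[
v=f'+\widehat G'+\tfrac14\bar z\,(2+z\bar z)\,.
\]
The order $h^{n+1}$ reads $4v\,\db U_n+z\bar z\,U_n=0$. Writing $U_n=v^kV$ with $v\nmid V$, we see that $v$ divides $4k\,\db v+z\bar z$. Hence $k=0$ and, as $\db v(0)\neq0$, the series $v$ is a multiple of $\bar z$. So $f'=-\widehat G'$, and $f$ diverges.

The same equation now gives $U_n=a/(2+z\bar z)$ with $0\neq a\in\CC[[z]]$. If $U_{n+1}$ were flat, the order $h^{n+2}$ would give $-\Delta U_n=\mu_1U_n$, that is,
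\[
4(za)'(2+z\bar z)-8z\bar z\,a=\mu_1a\,(2+z\bar z)^2\,.
\]
The coefficient of $\bar z^2$ rules this out. So $U_{n+1}$ is not flat.

We return to functions. Comparing the coefficients of $h^{n+1}$ in \eqref{eq.main} for $J=n$ and $J=n+1$, as in \eqref{eq.F}, we find that $vrU_{n+1}$ vanishes identically. Some derivative of $vU_{n+1}$ is non-zero on a neighborhood of $0$, so $vU_{n+1}$ vanishes on no non-empty open subset of it. Therefore $r=0$ near $0$. Then $P-\Psi$ is holomorphic there and $f$ converges, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR16} V.~Bonnaillie-No\"el, F.~H\'erau and N.~Raymond, \emph{Magnetic WKB constructions}, Arch. Ration. Mech. Anal. 221 (2016), 817--891.

\bibitem{BR} Y.~Bonthonneau and N.~Raymond, \emph{WKB constructions in bidimensional magnetic wells}, Math. Res. Lett. 27 (2020); arXiv:1711.04475.

\bibitem{Del} A.~Deleporte, \emph{WKB eigenmode construction for analytic Toeplitz operators}, arXiv:1901.07215.

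\bibitem{DS99} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{FGMR} S.~Fournais, Y.~Guedes Bonthonneau, L.~Morin and N.~Raymond, \emph{Tunneling between magnetic wells in two dimensions}, arXiv:2502.17290.

\bibitem{GNRV} Y.~Guedes Bonthonneau, T.~Nguyen Duc, N.~Raymond and S.~V\~u Ng\d{o}c, \emph{Magnetic WKB constructions on surfaces}, Rev. Math. Phys. 33 (2021), 2150022. We refer to the version arXiv:2003.00985.

\bibitem{HK11} B.~Helffer and Y.~A.~Kordyukov, \emph{Semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator: the case of discrete wells}, Contemp. Math. 535 (2011), 55--78.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{KNR} D.~Krej\v{c}i\v{r}\'{\i}k, T.~Nguyen Duc and N.~Raymond, \emph{The Laplacian with complex magnetic fields}, arXiv:2410.01377.

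\bibitem{Milnor} J.~Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem{RVN15} N.~Raymond and S.~V\~u Ng\d{o}c, \emph{Geometry and spectrum in 2D magnetic wells}, Ann. Inst. Fourier 65 (2015), 137--169.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial differential equations I. Basic theory}, second edition, Springer, 2011.

\bibitem{Wasow} W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
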